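\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\x}{\mathfrak{x}}
\newcommand{\y}{\mathfrak{y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A Schwarz lemma for Palm measures]{A Schwarz lemma for Palm measures of determinantal point processes governed by Bergman kernels}
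\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bufetov, Fan and Qiu proved that the determinantal process of a weighted Bergman space is equivalent to its Palm measures when the domain $U\subset\C^d$ carries a non-constant bounded holomorphic function. We identify the Radon--Nikodym derivatives as the minors of one random holomorphic kernel. On a bounded domain this kernel vanishes exactly at the particles, which extends the zero set representation of Peres and Vir\'ag to all dimensions and general weights. The moments of the derivatives satisfy an inequality of Schwarz--Pick type, which is an identity for every weight on the disk. For the weights $e^{-k\varphi}$ we show that the number of particles in a region, conditioned on the entire exterior, has variance of exact order $k^{d-1}$. Finally, for every $d\ge2$, the Ginibre process on $\C^d$ remains a uniqueness set for the Fock space after any finite number of particles is removed.
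\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the main results}

Let $U\subset\C^d$ be a domain, and let $\omega>0$ be a Borel function on $U$ such that $\omega$ and $1/\omega$ are locally bounded. Put $d\mu=\omega\,dV$, where $V$ is the Lebesgue measure. The holomorphic functions in $L^2(U,\mu)$ form the Bergman space $H=A^2(U,\omega)$, which we assume to be non-zero. Its reproducing kernel $K$ induces a determinantal point process $\PP$ on $U$. For a kernel $L$ and a tuple $\p=(p_1,\dots,p_\ell)$ we write
\[
L[\p]=\det\big(L(p_i,p_j)\big)_{i,j=1}^\ell .
\]
When $K[\p]>0$, the reduced Palm measure at $\p$ is denoted by $\PP^\p$.

Bufetov, Fan and Qiu \cite{BFQ} proved that $\PP^\p$ and $\PP$ are equivalent if $H^\infty(U)$ contains a non-constant function. Their proof is qualitative and produces no density. They also point out that the description of the particles as zeros of a random function, available for the unweighted disk, had no known counterpart in their generality. Our first theorem gives the density, a zero set description, and sharp bounds.

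Fix an exhaustion $U_1\subset U_2\subset\cdots$ of $U$ by relatively compact open sets. For a configuration $\X$, let $R^n_\X$ be the reproducing kernel of the space
\begin{equation}\label{def-Rn}
\{f\in H: f|_{\X\cap U_n}=0\}\quad\text{with the norm}\quad \Big(\int_{U\setminus U_n}|f|^2\,d\mu\Big)^{1/2}.
\end{equation}
For a holomorphic map $g$ from $U$ to the unit ball $\B_m\subset\C^m$, set
\[
\Delta_g(\p)=\det\left(\frac{\sqrt{1-|g(p_i)|^2}\,\sqrt{1-|g(p_j)|^2}}{1-\langle g(p_i),g(p_j)\rangle}\right)_{i,j=1}^\ell .
\]
This determinant is positive when the points $g(p_i)$ are distinct. For $m=1$ and $\ell=2$ it is the square of the pseudo-hyperbolic distance between $g(p_1)$ and $g(p_2)$.

\begin{theorem}\label{thm-main}
Suppose that $H^\infty(U)$ contains a non-constant function. For $\PP$-almost every $\X$, the kernels $R^n_\X$ converge locally uniformly on $U\times U$ to a kernel $R=R_\X$ with the following properties.
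\begin{enumerate}
\item[(i)] Whenever $K[\p]>0$, we have
\[
\frac{d\PP^\p}{d\PP}=\frac{R[\p]}{K[\p]},
\]
and this density belongs to $L^q(\PP)$ for every $q<\infty$.
\item[(ii)] For every holomorphic map $g:U\to\B_m$ and every $\p\in U^\ell$,
\begin{equation}\label{schwarz}
\Delta_g(\p)\;\E\prod_{i=1}^\ell R(p_i,p_i)\le K[\p].
\end{equation}
Equality holds if $d=m=1$ and $g$ maps $U$ conformally onto the disk.
\item[(iii)] If $U$ is bounded and $K(z,z)>0$ for all $z$, then almost surely
\[
\X=\{z\in U: R_\X(z,z)=0\}.
\]
\end{enumerate}
\end{theorem}

Write $\rho_p=d\PP^p/d\PP$. The Bergman metric of the weight and the Carath\'eodory metric of the domain are
\[
b(p;\xi)^2=\partial_\xi\bar\partial_\xi\log K(p,p),\qquad
c(p;\xi)=\sup_{g:U\to\D}\frac{|\partial_\xi g(p)|}{1-|g(p)|^2}.
\]

\begin{corollary}\label{cor-metric}
Under the assumption of Theorem \ref{thm-main}, if $K(p,p)>0$ and $\xi\in\C^d$, then
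\begin{equation}\label{metric}
c(p;\xi)^2\;\E\rho_p^2\le b(p;\xi)^2,
\end{equation}
with equality for every weight on the disk. If $U$ is bounded, then for every probability measure $\nu$ on $\{p:K(p,p)>0\}$,
\begin{equation}\label{energy}
\E\Big(\int\rho_p\,d\nu(p)\Big)^2\le (\operatorname{diam}U)^2\iint\frac{d\nu(z)\,d\nu(w)}{|z-w|^2}.
\end{equation}
\end{corollary}

The right side of \eqref{energy} does not involve the weight, and for $d\ge2$ it is finite whenever $\nu$ has a bounded density. In several variables, therefore, the cost of conditioning on a particle at such a random position is bounded uniformly over all weights, however dense the process is.

Our second theorem measures how much the exterior fails to know about the number $\#_B$ of particles in a set $B$.

\begin{theorem}\label{thm-var}
Let $U\subset\C^d$ be bounded and pseudoconvex, and let $\varphi$ be smooth and strictly plurisubharmonic near $\overline U$. Let $\PP_k$ be the process with weight $e^{-k\varphi}$, and let $B\Subset U$ be open and non-empty. Put $v_k=\Var(\#_B\mid\X\setminus B)$. There are constants $c,C>0$ such that, for all large $k$,
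\[
\PP_k\big(v_k<c\,k^{d-1}\big)\le Ck^{-d},\qquad \E_k v_k\le Ck^{d-1}.
\]
Consequently, the best guess of $\#_B$ from $\X\setminus B$ is correct with probability of exact order $k^{-(d-1)/2}$. For $d\ge2$, the conditional law of $\#_B$ given $\X\setminus B$ is asymptotically normal, in probability.
\end{theorem}

The upper bound is achieved by a linear statistic. The content of the theorem is that no function of the exterior does better than a linear one by more than a constant factor. The lower bound comes from Proposition \ref{prop-trace}, an inequality with constant one that is valid for every weight.

Our third theorem concerns $\C^d$, where all bounded holomorphic functions are constant. Let $\F$ be the Fock space, that is, the Bergman space of the weight $\pi^{-d}e^{-|z|^2}$. Its determinantal process is the Ginibre process on $\C^d$.

\begin{theorem}\label{thm-gin}
Almost every configuration $\X$ of the Ginibre process on $\C^d$ has the following properties.
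\begin{enumerate}
\item[(i)] An entire function $f$ that vanishes on $\X$ and satisfies
\[
\int_{\C^d}\frac{|f(z)|^2}{1+|z|^2}\,e^{-|z|^2}\,dV(z)<\infty
\]
is identically zero.
\item[(ii)] If $d\ge2$, then for every finite set $S$, the only function in $\F$ that vanishes on $\X\setminus S$ is zero.
\end{enumerate}
\end{theorem}

Part (ii) says that the process has infinite excess. This would follow from the equivalence of Palm measures, but it is a weaker statement. We do not decide whether the Ginibre process on $\C^d$, $d\geq 2$, is number rigid, which is a case of the question raised in \cite{BFQ}.

\subsection{Examples}

\begin{example}\label{ex-disk}
Let $U=\D$, with any weight. The proof of Theorem \ref{thm-main} shows that
\[
R(z,w)=\frac{\sigma(z)\overline{\sigma(w)}}{1-z\bar w}
\]
for a random holomorphic function $\sigma$. Its zero set is $\X$, and at distinct points
\[
\E\prod_{i=1}^\ell|\sigma(p_i)|^2=\frac{K[\p]}{\det\big((1-p_i\bar p_j)^{-1}\big)}.
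\]
For $\omega\equiv1/\pi$, Borchardt's identity turns the right side into the permanent of the matrix $\big((1-p_i\bar p_j)^{-1}\big)$. These are the mixed moments of $|\sum_n g_nz^n|^2$, where the $g_n$ are independent standard complex Gaussians. We thus recover the theorem of Peres and Vir\'ag \cite{PV}.
\end{example}

\begin{example}
Let $U=\B_d$ and $\omega=(1-|z|^2)^\alpha$, $\alpha>-1$. Then \eqref{metric} reads $\E\rho_p^2\le d+1+\alpha$, with equality for $d=1$. Let $\nu$ be the uniform measure on a fixed smaller ball, and let $\alpha\to\infty$. By the equality case of \eqref{schwarz}, the left side of \eqref{energy} grows like $\log\alpha$ when $d=1$. For $d\ge2$ it stays bounded.
\end{example}

\subsection{Historical remarks}

Holroyd and Soo \cite{HS} proved the equivalence of Palm measures for the unweighted disk. For a class of weights on the disk, Bufetov and Qiu \cite{BQ} expressed the densities as regularized multiplicative functionals. Conditional measures for the unweighted disk were computed in \cite{Buf-cond}. Analytic realizations of the invariant processes on the disk are the subject of the recent preprint \cite{FGHZ}, and we claim no priority for Example \ref{ex-disk} with the classical weights.

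The martingale behaviour of conditional kernels was discovered by Bufetov, Qiu and Shamov \cite{BQS}. Lemma \ref{lem-obs} below is a version of formulas from that work and from Claeys and Glesner \cite{CG}. Determinantal expressions for conditional intensities go back to Georgii and Yoo \cite{GY}. The idea of using the $H^\infty(U)$-module structure is due to \cite{BFQ}. What we add is that this structure bounds the minors of the conditional kernel from below, while their expectations are known exactly. Since $\E\rho_p=1$, the bound \eqref{metric} refines Lu Qi-keng's inequality $c\le b$ \cite{Lu}.

Smooth linear statistics for the weights $e^{-k\varphi}$ have variance of order $k^{d-1}$, see Berman \cite{Ber}. This gives the upper bound in Theorem \ref{thm-var}. The published lower bound for the conditional variance was its positivity, from \cite{BFQ}.

Ghosh \cite{Gh} proved that the planar Ginibre process is a uniqueness set for $\F$, and \cite{BQS} established the corresponding statement, conjectured by Lyons and Peres, for general reproducing kernels. Bufetov \cite{Buf-ex} showed that the sine process has excess one. Theorem \ref{thm-gin} shows that the Ginibre process in several variables behaves differently.

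\subsection{Outline of the proofs}

The likelihood ratio of $\PP^\p$ and $\PP$ on the window $U_n$ is $R^n[\p]/K[\p]$, so that $\E R^n[\p]=K[\p]$. A map $g:U\to\B_m$ acts contractively on the space \eqref{def-Rn}. Hence $R^n$ is the product of $(1-\langle g(z),g(w)\rangle)^{-1}$ and a positive kernel. Oppenheim's inequality then bounds the product of the diagonal entries of $R^n$ by its determinant. This gives \eqref{schwarz}, and subharmonicity converts \eqref{schwarz} into bounds for all moments at a single point. Part (iii) follows from tail triviality.

For Theorem \ref{thm-var}, we write the conditional measure in $B$ in terms of $R$, and compare its variance with the self-commutator of a bounded multiplier.

For Theorem \ref{thm-gin}, we reveal all but a fraction $\varepsilon$ of the particles. The resulting conditional kernel reproduces every function vanishing on $\X$. It tends to zero with $\varepsilon$ while its second moment stays bounded, and this gives (i). For (ii), a finite excess would produce spaces of large dimension that grow by a bounded amount under multiplication by the coordinates. In two or more variables there are no such spaces.

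\section{Preliminaries}

\subsection{Palm measures and conditional measures}\label{sec-known}

All kernels below are positive definite, holomorphic in the first variable and antiholomorphic in the second. Such a kernel is determined by its diagonal, which is plurisubharmonic. If $L$ is the reproducing kernel of a Hilbert space, let $L^\p$ be the kernel of the subspace of functions vanishing at $\p$. The Schur complement formula reads
\begin{equation}\label{schur}
L[\p,\y]=L[\p]\,L^\p[\y].
\end{equation}

We use the following known results.

\smallskip
(A) The measure $\PP^\p$ is determinantal with kernel $K^\p$ \cite{ST}. For every Borel function $\Phi\ge0$,
\begin{equation}\label{campbell}
\E\sum_{\p}\Phi(\p,\X\setminus\p)=\int_{U^\ell}K[\p]\;\E^\p\,\Phi(\p,\X)\,d\mu^{\otimes\ell}(\p),
\end{equation}
where the sum runs over the $\ell$-tuples of distinct particles.

\smallskip
(B) The tail $\sigma$-algebra of $\PP$ is trivial. For a Borel set $B\Subset U$, the conditional law of $\X\cap B$ given $\X\setminus B$ is almost surely determinantal, with kernel a trace class positive contraction on $L^2(B,\mu)$ \cite{BQS}.

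\smallskip
(C) The determinantal process of a trace class positive contraction is a mixture of processes of finite rank projections. Its number of particles is a sum of independent Bernoulli variables whose parameters are the eigenvalues \cite{HKPV}. In particular, given this number, the positions have a density.

\subsection{Partial observations}

Let $\theta:U\to[0,1]$ be a Borel function equal to $1$ outside a compact set. Reveal each particle $x\in\X$ independently with probability $1-\theta(x)$, and let $Y$ be the finite set of revealed particles.

Consider the operator $T=K\theta K$ on $H$. The operator $1-T$ is positive and of trace class. It does not have the eigenvalue $1$, because an eigenfunction would vanish outside a compact set. So $T$ is invertible, and the norm of $L^2(U,\theta\mu)$ is equivalent on $H$ to the original one. The reproducing kernel of $H$ for this norm is
\[
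R_\theta(\cdot,w)=T^{-1}K(\cdot,w).
\]

\begin{lemma}\label{lem-obs}
If $K[\p]>0$, then the law of $Y$ under $\PP^\p$ has density $R_\theta^Y[\p]/K[\p]$ with respect to its law under $\PP$. For all $\p$, $z$ and $w$,
\begin{equation}\label{means}
\E R^Y_\theta[\p]=K[\p],\qquad \E R_\theta^Y(z,w)=K(z,w).
\end{equation}
Given $Y$, the configuration $\X\setminus Y$ is determinantal, with the projection kernel $R^Y_\theta$ on $L^2(U,\theta\mu)$.
\end{lemma}

\begin{proof}
For a Borel function $u:U\to[0,1]$, we have
\begin{align*}
\E\prod_{y\in Y}u(y)&=\det{}_H\big(T+K(1-\theta)uK\big)\\
&=\det T\,\sum_{j\ge0}\frac1{j!}\int_{U^j}R_\theta[\y]\prod_{i=1}^j u(y_i)(1-\theta(y_i))\,d\mu(y_i).
\end{align*}
Thus the Janossy densities of $Y$ with respect to $(1-\theta)\mu$ are $\det T\cdot R_\theta[\y]$.

Apply the same computation to the subspace of functions vanishing at $\p$. Its orthogonal complement is spanned by the functions $K(\cdot,p_i)$. By Jacobi's formula for complementary minors, the compression of $T$ to this subspace has determinant $\det T\cdot R_\theta[\p]/K[\p]$. By \eqref{schur}, the Janossy densities of $Y$ under $\PP^\p$ are therefore
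\[
\det T\;\frac{R_\theta[\p]}{K[\p]}\,R^\p_\theta[\y]=\det T\cdot R_\theta[\y]\;\frac{R_\theta^\y[\p]}{K[\p]}.
\]
This proves the first assertion, and the first identity in \eqref{means} when $K[\p]>0$. If $K[\p]=0$, the evaluations at $\p$ are linearly dependent on $H$, and both sides vanish. The second identity holds on the diagonal, hence everywhere.

Finally, \eqref{campbell} and the first assertion give
\[
\E\sum_{\p\subset\X\setminus Y}\Phi(\p,Y)=\int_{U^\ell}\E\big[\Phi(\p,Y)\,R^Y_\theta[\p]\big]\prod_i\theta(p_i)\,d\mu(p_i).
\]
This identifies the conditional correlation functions.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

\subsection{Convergence of the kernels}

Take $\theta=\chi_{U\setminus U_n}$ in Lemma \ref{lem-obs}. Then $Y=\X\cap U_n$ and $R_\theta^Y=R^n_\X$. Hence $R^n[\p]/K[\p]$ is the density of $\PP^\p$ with respect to $\PP$ on the $\sigma$-algebra generated by $\X\cap U_n$.

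In particular, $R^n(z,z)$ is a non-negative martingale for each $z$, and so is its integral over any compact set. Almost surely, these martingales converge for all $z$ in a countable dense set and for all sets of a compact exhaustion. By the sub-mean value inequality, the kernels $R^n$ are then locally uniformly bounded, so they form a normal family. Any two limit points agree on the diagonal and therefore coincide. Thus $R^n\to R$ locally uniformly.

\subsection{The Schwarz--Pick inequality}

\begin{lemma}\label{lem-pick}
Let $\X$ be any configuration. Let $L$ be one of the kernels $R^n_\X$, or their limit if it exists. For every holomorphic map $g:U\to\B_m$, the kernel
\begin{equation}\label{pick}
\big(1-\langle g(z),g(w)\rangle\big)L(z,w)
\end{equation}
is positive definite, and
\begin{equation}\label{opp}
\Delta_g(\p)\prod_iL(p_i,p_i)\le L[\p]\le\prod_iL(p_i,p_i).
\end{equation}
\end{lemma}

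\begin{proof}
It suffices to consider $L=R^n_\X$. If $f_1,\dots,f_m$ belong to the space \eqref{def-Rn}, then so does $\sum_jg_jf_j$, and $|\sum_jg_jf_j|^2\le\sum_j|f_j|^2$ pointwise. So the map $(f_j)\mapsto\sum_jg_jf_j$ is a contraction. Its adjoint sends $L(\cdot,w)$ to $(\overline{g_j(w)}L(\cdot,w))_j$, which gives the positivity of \eqref{pick}.

Oppenheim's inequality \cite[\S7.8]{HJ} states that $\det(a_{ij}b_{ij})\ge\det(a_{ij})\prod_ib_{ii}$ for positive semidefinite matrices. Apply it with $a_{ij}=(1-\langle g(p_i),g(p_j)\rangle)^{-1}$ and with $b_{ij}$ given by \eqref{pick}. This is the left inequality in \eqref{opp}. The right one is Hadamard's inequality.
\end{proof}

Combining \eqref{opp} with \eqref{means}, we obtain
\begin{equation}\label{finite-n}
\Delta_g(\p)\;\E\prod_iR^n(p_i,p_i)\le K[\p].
\end{equation}
Fatou's lemma now gives \eqref{schwarz}.

\subsection{The densities and their moments}

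\begin{lemma}\label{lem-mom}
For every $q\in\N$, the function $z\mapsto\sup_n\E R^n(z,z)^q$ is locally bounded on $U$.
\end{lemma}

\begin{proof}
Fix $p\in U$ and a non-constant holomorphic function $g:U\to\D$. Choose $\xi\in\C^d$ such that $t\mapsto g(p+t\xi)-g(p)$ has an isolated zero at $t=0$. Choose small radii $r_1>\dots>r_q$ successively, so that the maximum modulus of this function on the circle $|t|=r_{i+1}$ is smaller than its minimum modulus on the circle $|t|=r_i$.

For all $z$ in a compact neighbourhood of $p$, the circles $\Gamma_i(z)=\{z+t\xi:|t|=r_i\}$ have pairwise disjoint images under $g$. Hence $\Delta_g$ is bounded below on $\Gamma_1(z)\times\dots\times\Gamma_q(z)$, uniformly in $z$.

By plurisubharmonicity, $R^n(z,z)$ is at most its mean value on each $\Gamma_i(z)$. Multiplying these $q$ inequalities and using \eqref{finite-n}, we get
\[
\E R^n(z,z)^q\le\max\big\{K[\p]/\Delta_g(\p):\ \p\in\Gamma_1(z)\times\dots\times\Gamma_q(z)\big\}.\qedhere
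\]
\end{proof}

By Lemma \ref{lem-mom} and the right inequality in \eqref{opp}, the martingale $R^n[\p]/K[\p]$ is bounded in every $L^q(\PP)$. Its limit is therefore the density of $\PP^\p$, which proves (i). We also obtain $\E R[\p]=K[\p]$ for all $\p$.

\subsection{The case of equality}

Let $g$ map $U\subset\C$ conformally onto $\D$. For $a\in U\setminus\X$, put
\[
\beta=\frac{g-g(a)}{1-\overline{g(a)}\,g},\qquad \eta_n=\inf_{U\setminus U_n}|\beta|.
\]
Then $\eta_n\to1$ and $|\beta(z)|^2=\Delta_g(a,z)$. If $f$ lies in the space \eqref{def-Rn} and $f(a)=0$, then $f/\beta$ lies in the same space, and its norm is at most $\|f\|/\eta_n$. So
\[
(R^n)^a(z,z)\le\eta_n^{-2}|\beta(z)|^2R^n(z,z).
\]
Multiply by $R^n(a,a)$, use \eqref{schur}, and let $n\to\infty$. This gives
\[
R[a,z]\le\Delta_g(a,z)R(a,a)R(z,z).
\]
By \eqref{opp} this is an equality, and by continuity it holds for all $a$ and $z$. It says that all principal $2\times2$ minors of the positive kernel $(1-g(z)\overline{g(w)})R(z,w)$ vanish. That kernel thus has the form $\sigma(z)\overline{\sigma(w)}$ with $\sigma$ holomorphic. It follows that $R[\p]=\Delta_g(\p)\prod_iR(p_i,p_i)$ for all $\p$. Taking expectations completes the proof of (ii).

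\subsection{Conditional measures}

\begin{proposition}\label{prop-cond}
Let $B\Subset U$ be open. The law of $\Y=\X\setminus B$ is absolutely continuous with respect to $\PP$, so that $R_\Y$ is almost surely defined. Let $\mathsf L$ be the operator on $L^2(B,\mu)$ with kernel $R_\Y$. Given $\Y$, the configuration $\X\cap B$ has Janossy densities
\[
R_\Y[\x]/\det(1+\mathsf L)
\]
with respect to $\mu$. It is therefore determinantal with kernel $\mathsf K=\mathsf L(1+\mathsf L)^{-1}$.
\end{proposition}

\begin{proof}
By \eqref{campbell} and part (i), for every $j\ge0$ and every Borel function $\Phi\ge0$,
\[
\E\big[\Phi(\X\cap B,\X\setminus B);\ \#_B=j\big]
=\frac1{j!}\int_{B^j}\E\big[\Phi(\x,\X)\,R_\X[\x];\ \#_B=0\big]\,d\mu^{\otimes j}(\x).
\]
The operator $\mathsf L$ is of trace class, since its kernel is positive definite and continuous near $\overline B\times\overline B$. Summing over $j$, we see that the law of $\Y$ has density $\chi_{\{\#_B=0\}}\det(1+\mathsf L)$ with respect to $\PP$, and that the conditional law is as stated.
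\end{proof}

\subsection{The zero set}

We prove (iii). Write $Z(L)=\{z:L(z,z)=0\}$. Fix $m$, and put $\x=\X\cap U_m$ and $\Y=\X\setminus U_m$. By Proposition \ref{prop-cond}, almost surely $R_\Y[\x]>0$.

For $n\ge m$ we have $R^n_\X=(R^n_\Y)^\x$. Using \eqref{schur} and passing to the limit, we find
\[
R_\X(z,z)=R_\Y[\x,z]/R_\Y[\x].
\]
Since $U$ is bounded, there is an injective affine map $g:U\to\B_d$. For this map, \eqref{opp} shows that $R_\Y[\x,z]>0$ if and only if $z\notin\x$ and $R_\Y(z,z)>0$. So $Z(R_\X)$ is the disjoint union of $\x$ and $Z(R_\Y)$.

As $m$ is arbitrary, $\X\subset Z(R_\X)$. Moreover, the set
\[
E=Z(R_\X)\setminus\X=Z(R_\Y)\setminus\Y
\]
is almost surely a function of $\X\setminus U_m$, for every $m$. By tail triviality, $E$ meets any given open ball with probability $0$ or $1$. Hence the closure of $E$ in $U$ is almost surely equal to a deterministic set $E_0$.

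If $z\in E_0$, then $R_\X(z,z)=0$ almost surely, by continuity. This contradicts $\E R(z,z)=K(z,z)>0$. Thus $E$ is almost surely empty, and Theorem \ref{thm-main} is proved. \qed

\begin{remark}
We have not used the theorem of \cite{BFQ}. In the setting of (iii) it follows from the above: for fixed distinct points $p_i$, part (iii) and \eqref{opp} give $R[\p]>0$ almost surely.
\end{remark}

\subsection{Proof of Corollary \ref{cor-metric}}

Since $\rho_p=R(p,p)/K(p,p)$, the case $\ell=2$ of \eqref{schwarz} reads
\begin{equation}\label{two}
\Delta_g(p,w)\;\E\rho_p\rho_w\le1-\frac{|K(p,w)|^2}{K(p,p)K(w,w)}.
\end{equation}
Let $g:U\to\D$, put $w=p+t\xi$, divide by $|t|^2$, and let $t\to0$. The right side tends to $b(p;\xi)^2$. The first factor on the left tends to $|\partial_\xi g(p)|^2/(1-|g(p)|^2)^2$. By Lemma \ref{lem-mom}, $\E\rho_p\rho_w\to\E\rho_p^2$. This proves \eqref{metric}. On the disk, \eqref{two} is an equality for $g(z)=z$, and so is \eqref{metric}.

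For \eqref{energy}, fix $p\ne w$ and take
\[
g(z)=\frac{\langle z-w,p-w\rangle}{|p-w|\operatorname{diam}U}.
\]
Then \eqref{two} gives $\E\rho_p\rho_w\le(\operatorname{diam}U)^2/|p-w|^2$. Integrate in $p$ and $w$. \qed

\section{Proof of Theorem \ref{thm-var}}

\subsection{A trace inequality}

In this subsection, $U$ and $\omega$ are as in Theorem \ref{thm-main}. Let $B\Subset U$ be open, and let $P_B$ be the orthogonal projection of $L^2(B,\mu)$ onto its subspace $A^2(B,\omega)$ of holomorphic functions. Let $\mathsf K$ be the conditional kernel from Proposition \ref{prop-cond}.

\begin{proposition}\label{prop-trace}
For every holomorphic function $g:U\to\D$, almost surely
\[
\Var(\#_B\mid\X\setminus B)\ge\big\|(1-P_B)\,\bar g\,\mathsf K^{1/2}\big\|_{HS}^2 .
\]
\end{proposition}

\begin{proof}
The range of the self-adjoint operator $\mathsf L$ lies in $A^2(B,\omega)$. Choose an orthonormal basis $(e_i)$ of this space with $\mathsf Le_i=l_ie_i$. The eigenvalues of $\mathsf K$ are $\kappa_i=l_i/(1+l_i)$. By (C), the conditional variance equals $\sum_il_i/(1+l_i)^2$.

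Let $M$ be the operator of multiplication by $g$ on $A^2(B,\omega)$, and put $m_{ij}=\langle Me_j,e_i\rangle$. The positivity of \eqref{pick} means that $M\mathsf LM^*\le\mathsf L$. Hence
\begin{equation}\label{rows}
\sum_j|m_{ij}|^2l_j\le l_i\quad\text{for all }i.
\end{equation}
Next, $\|(1-P_B)\bar ge_j\|^2=\|Me_j\|^2-\|M^*e_j\|^2$. As $\sum_j\kappa_j<\infty$ and $M$ is bounded, we may rearrange the sums to get
\[
\big\|(1-P_B)\bar g\,\mathsf K^{1/2}\big\|_{HS}^2=\sum_j\kappa_j\sum_i\big(|m_{ij}|^2-|m_{ji}|^2\big)=\sum_{i,j}|m_{ij}|^2(\kappa_j-\kappa_i).
\]
The function $l/(1+l)$ is concave, so
\[
\kappa_j-\kappa_i\le\frac{l_j-l_i}{(1+l_i)^2}\le\frac{l_j}{(1+l_i)^2}.
\]
Summing over $j$ by means of \eqref{rows}, and then over $i$, proves the proposition.
\end{proof}

\subsection{The lower bound}

Now let $d\mu=e^{-k\varphi}dV$, and fix a ball $D\Subset B$. Constants below do not depend on $k$, which is assumed to be large.

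\begin{lemma}\label{lem-local}
For all functions $f$ and $h$ holomorphic on $B$,
\[
\int_D|f|^2\,d\mu\le Ck\int_B|\bar z_1f-h|^2\,d\mu .
\]
\end{lemma}

\begin{proof}
For $a\in D$, let $b_a\subset B$ be the ball with centre $a$ and radius $k^{-1/2}$. Put $\lambda(z)=\sum_j\partial_j\varphi(a)(z_j-a_j)$. By Taylor's formula,
\begin{equation}\label{taylor}
|k\varphi-k\varphi(a)-2k\operatorname{Re}\lambda|\le C\quad\text{on }b_a .
\end{equation}
Write
\[
u=(\bar z_1f-h)e^{-k\lambda}=(\bar z_1-\bar a_1)F-G,
\]
where $F=fe^{-k\lambda}$ and $G=(h-\bar a_1f)e^{-k\lambda}$ are holomorphic. By the circular symmetry of $b_a$,
\[
\int_{b_a}(z_1-a_1)\,u\,dV=f(a)\int_{b_a}|z_1-a_1|^2\,dV .
\]
The last integral is a constant multiple of $k^{-d-1}$. The Cauchy--Schwarz inequality and \eqref{taylor} therefore give
\[
|f(a)|^2e^{-k\varphi(a)}\le Ck^{d+1}\int_{b_a}|\bar z_1f-h|^2\,d\mu .
\]
Integrate over $a\in D$.
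\end{proof}

Apply Proposition \ref{prop-trace} with $g$ a constant multiple of $z_1$. Apply Lemma \ref{lem-local} with $f=e_j$ and $h=P_B(\bar z_1e_j)$. We obtain
\begin{equation}\label{lower}
v_k\ge\frac ck\sum_j\kappa_j\int_D|e_j|^2\,d\mu=\frac ck\,\E_k(\#_D\mid\X\setminus B).
\end{equation}

Under our assumptions, $k^{-d}K(z,z)e^{-k\varphi(z)}$ has a positive limit at each point of $U$, see Engli\v s \cite{En}. By Fatou's lemma, $\E_k\#_D\ge ck^d$. The conditional expectation in \eqref{lower} has variance at most $\Var\#_D\le\E_k\#_D$. By Chebyshev's inequality, it is at least $\frac12\E_k\#_D$ outside an event of probability $Ck^{-d}$. This proves the first estimate of the theorem.

\subsection{The upper bound and the conditional limit theorem}

Take a smooth real function $\chi$ with compact support in $U$, equal to $1$ on $B$. The difference $\sum_{x\in\X}\chi(x)-\#_B$ is a function of $\X\setminus B$. Therefore
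\[
\E_kv_k\le\Var\sum_{x\in\X}\chi(x)=\|(1-K)\chi K\|_{HS}^2 .
\]
For $f\in H$, the function $(1-K)(\chi f)$ is the solution of minimal norm of the equation $\bar\partial u=f\bar\partial\chi$. H\"ormander's estimate \cite{Ho} bounds its squared norm by $Ck^{-1}\int|\bar\partial\chi|^2|f|^2d\mu$.

By \eqref{taylor} and the mean value inequality, $K(z,z)e^{-k\varphi(z)}\le Ck^d$ on the support of $\chi$. Summing over an orthonormal basis of $H$, we obtain $\E_kv_k\le Ck^{d-1}$.

Given $\X\setminus B$, the count $\#_B$ is a sum of independent Bernoulli variables with total variance $v_k$. By the Berry--Esseen theorem, its law is within Kolmogorov distance $Cv_k^{-1/2}$ of a normal law. In particular, all its atoms have mass at most $Cv_k^{-1/2}$. By Chebyshev's inequality, some atom has mass at least $c(1+v_k)^{-1/2}$. Together with the two estimates for $v_k$, this gives the remaining assertions. \qed

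\section{Proof of Theorem \ref{thm-gin}}

In this section $d\mu=\pi^{-d}e^{-|z|^2}dV$ and $K(z,w)=e^{\langle z,w\rangle}$. Let $\widetilde\F$ be the Hilbert space of entire functions with
\[
\|f\|_\sim^2=\int\frac{|f(z)|^2}{1+|z|^2}\,d\mu(z)<\infty .
\]
The weight is radial, so polynomials are dense in $\widetilde\F$. The Weyl translations
\[
f(z)\mapsto f(z+w)e^{-\langle z,w\rangle-|w|^2/2}
\]
are unitary on $\F$ and bounded on $\widetilde\F$. The law of $\X$ is translation invariant.

\subsection{The second moment of the conditional kernel}

For $0<\varepsilon<1$ and a cube $Q$, let $\theta=\varepsilon$ on $Q$ and $\theta=1$ outside $Q$. Let $Y$ be the revealed set, and write $L=R_\theta^Y$ for the kernel of Lemma \ref{lem-obs}.

\begin{lemma}\label{lem-second}
There is a constant $C=C(d)$ with the following property. For all $\varepsilon\in(0,1)$ and $r>0$, there is a cube $Q$ containing the ball $\{|z|\le r\}$ for which
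\[
\varepsilon\;\E\int|z|^2\,|L(z,0)|^2\,\theta(z)\,d\mu(z)\le C .
\]
\end{lemma}

\begin{proof}
Start with any cube $Q$ of side $4r$. Let $u$ be a real Lipschitz function with compact support. The expected conditional variance of $\sum_{x\in\X}u(x)$ given $Y$ is at most its variance. By Lemma \ref{lem-obs} and the variance formula for projection kernels, this means
\[
\iint|u(z)-u(w)|^2\Big(\theta(z)\theta(w)\,\E|L(z,w)|^2-|K(z,w)|^2\Big)\,d\mu(z)\,d\mu(w)\le0 .
\]
By \eqref{means} and Jensen's inequality, the integrand is non-negative when both $z$ and $w$ lie outside $Q$. So the inequality remains true after restriction to the set where $z\in Q$ or $w\in Q$.

On that set the contribution of $|K|^2$ is at most $C\operatorname{Lip}(u)^2V(Q)$, because
\[
|K(z,w)|^2\,d\mu(z)\,d\mu(w)=\pi^{-2d}e^{-|z-w|^2}\,dV(z)\,dV(w).
\]
Let $u$ tend to a real coordinate function, with bounded Lipschitz constants, and sum over the coordinates. Fatou's lemma gives
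\[
\int_Q\Big(\varepsilon\,e^{-|w|^2}\,\E\int|z-w|^2|L(z,w)|^2\theta(z)\,d\mu(z)\Big)\,dV(w)\le CV(Q).
\]
Hence the expression in parentheses is at most $4^dC$ at some point $w$ of the concentric cube of side $2r$. Translate $w$ to the origin.
\end{proof}

\subsection{Proof of part (i)}

Let $f=f_\X$ be the reproducing kernel at the origin of the space $\{h\in\widetilde\F:h|_\X=0\}$. It depends measurably on $\X$, being the limit of the corresponding kernels for the finite sets $\X\cap\{|z|\le n\}$. We show that $f(0)=0$ almost surely.

Fix $s<r$ and $\varepsilon$, take $Q$ from Lemma \ref{lem-second}, and put
\[
A_0=\varepsilon\int|L(z,0)|^2\theta\,d\mu=\varepsilon L(0,0),\qquad
A_1=\varepsilon\int(1+|z|^2)|L(z,0)|^2\theta\,d\mu .
\]
Then $\E A_0=\varepsilon$ and $\E A_1\le C+1$. We claim that almost surely
\begin{equation}\label{repr}
f(0)=\int f(z)\,\overline{L(z,0)}\,\theta(z)\,d\mu(z).
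\end{equation}
This identity holds for every polynomial that vanishes on $Y$. Since $Y$ is finite, such polynomials are dense among the functions in $\widetilde\F$ that vanish on $Y$. Since $A_1<\infty$, both sides are continuous on $\widetilde\F$. As $f$ vanishes on $Y\subset\X$, the claim follows.

Let $\tau(s)^2$ be the part of the integral $\|f\|_\sim^2$ taken over $\{|z|>s\}$. Split the integral in \eqref{repr} into three parts: over $\{|z|\le s\}$, over the rest of $Q$, and over the complement of $Q$. The Cauchy--Schwarz inequality gives
\[
|f(0)|\le\|f\|_\sim\sqrt{(1+s^2)A_0}+\tau(s)\sqrt{A_1}+\tau(r)\sqrt{A_1/\varepsilon}.
\]
The variables $\|f\|_\sim$ and $\tau(s)$ depend only on $\X$, and $\tau(s)\to0$ as $s\to\infty$. The laws of $A_1$ are tight, uniformly in $r$ and $\varepsilon$. Let first $r\to\infty$, then $\varepsilon\to0$, and then $s\to\infty$. The three terms tend to zero in probability, so $f(0)=0$ almost surely.

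Thus, almost surely, every function in $\widetilde\F$ that vanishes on $\X$ also vanishes at the origin. By translation invariance, the same holds simultaneously at all points of a countable dense set. This proves (i).

\subsection{Growth under multiplication}

The next lemma is an elementary case of Macaulay's bounds for Hilbert functions \cite{Ma}. It is the only place in the proof where the assumption $d\ge2$ is used.

\begin{lemma}\label{lem-growth}
If $W$ is a finite-dimensional space of entire functions on $\C^d$, $d\ge2$, then
\[
\dim(W+z_1W+z_2W)\ge\dim W+\sqrt{\dim W}.
\]
\end{lemma}

\begin{proof}
Order the monomials first by degree and then lexicographically. Let $A\subset\mathbb Z_{\ge0}^d$ be the set of exponents of the lowest Taylor terms of the non-zero elements of $W$. Then $|A|=\dim W$. The corresponding set for $W+z_jW$ contains $A\cup(A+\mathbf e_j)$, where $\mathbf e_j$ is the $j$-th unit vector.

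Let $a_j$ be the number of lines parallel to $\mathbf e_j$ that meet $A$. Each of them contains a point of $(A+\mathbf e_j)\setminus A$. A point of $A$ is determined by the two lines through it that are parallel to $\mathbf e_1$ and $\mathbf e_2$, so $|A|\le a_1a_2$. Hence $\max(a_1,a_2)\ge\sqrt{|A|}$.
\end{proof}

\subsection{Proof of part (ii)}

Let $B_n=\{|z|<n\}$, and put
\[
N_n=\#(\X\cap B_n),\qquad W_n=\{f\in\F:f|_{\X\setminus B_n}=0\}.
\]
We must show that almost surely $W_n=0$ for all $n$.

The space $W_n+z_1W_n+z_2W_n$ lies in $\widetilde\F$, and its elements vanish on $\X\setminus B_n$. By part (i), evaluation on $\X\cap B_n$ is injective on this space. Therefore $W_n$ has finite dimension, and Lemma \ref{lem-growth} gives
\begin{equation}\label{upper}
\dim W_n+\sqrt{\dim W_n}\le N_n .
\end{equation}

Let $m<n$. The space $W_n$ is determined by $\X\setminus B_n$, and $W_m$ consists of the elements of $W_n$ that vanish on $\X\cap(B_n\setminus B_m)$. By (B) and (C), given $\X\setminus B_n$ and $N_n$, the positions of the particles in $B_n$ have a density. Lebesgue almost every $j$-tuple of points imposes $\min(j,\dim W)$ independent conditions on a given finite-dimensional space $W$ of entire functions. Hence, almost surely, for all $m<n$,
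\[
\dim W_m=\max\big\{0,\ \dim W_n-(N_n-N_m)\big\}.
\]

Suppose that $W_m\ne0$, and put $\delta=N_m-\dim W_m$. Then $\dim W_n=N_n-\delta$ for all $n>m$, and \eqref{upper} yields $N_n\le\delta+\delta^2$ for all such $n$. This is impossible, since $\X$ is infinite by part (i). Theorem \ref{thm-gin} is proved. \qed

\end{document}
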